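\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand\C{\mathcal C}
\newcommand\D{\mathcal D}
\newcommand\E{\mathcal E}
\newcommand\CTR{\mathcal Z}
\newcommand\Mil{\mathcal M}
\newcommand\CC{\mathbb C}
\newcommand\QQ{\mathbb Q}
\newcommand\ZZ{\mathbb Z}
\newcommand\one{\mathbf 1}
\newcommand\ot{\otimes}
\newcommand\inv{^{-1}}
\newcommand\ad{\mathrm{ad}}
\newcommand\Vect{\operatorname{Vec}}
\newcommand\Rep{\operatorname{Rep}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\FP{\operatorname{FPdim}}
\newcommand\lk{\operatorname{lk}}

\begin{document}
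\title[Nilpotent modular categories]{Brunnian links, concordance, and nilpotent modular categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nicosanti, Putrov and Quenta-Raygada asked which topological quantum field theories detect Brunnian links with up to $c+1$ components but none with more, and answered the question for untwisted finite gauge theories. We answer it for all unitary modular categories: they are the categories that are nilpotent of class $c$. Without assuming unitarity, we show that a modular category is nilpotent of class at most $c$ if and only if its link invariants are preserved by $C_{c+1}$-moves. We also show that the nilpotent modular categories are exactly those whose link invariants are concordance invariants, and exactly those whose $3$-manifold invariants are homology cobordism invariants.
\end{abstract}
\maketitle

\section{Introduction}

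A modular category $\C$ assigns a number to every framed link whose components are colored by simple objects. One says that $\C$ \emph{detects} a link if, for some coloring, this number differs from that of the unlink with the same colors and framings. A pointed category sees only linking numbers, and so it does not detect the Borromean rings. More delicate tests are provided by Brunnian links with many components, that is, by links that become trivial when any one component is removed.

In \cite{NPQ26}, Nicosanti, Putrov and Quenta-Raygada prove that a unitary theory is pointed if and only if it detects no Brunnian link with three components. They then raise the following question: Which theories detect Brunnian links with up to $c+1$ components, but no Brunnian links with more? They settle it for the untwisted gauge theory of a finite group $G$, where the condition is that $G$ be nilpotent of class $c$. Their argument evaluates the longitudes of the link in $G$. They note that the class of $G$ is no longer the right quantity once the theory is twisted by a cocycle, and they leave that case open. For a general modular category there is no group to begin with.

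We show in Theorem~\ref{thm:brunnian} that for every unitary modular category the answer is the nilpotency class of the category itself, in the sense of Gelaki and Nikshych \cite{GN08}. This class is defined by iterating the passage from a fusion category to its adjoint subcategory, which is generated by the objects $Y\ot Y^*$ with $Y$ simple. The idea of the proof is that this passage has a topological counterpart: a strand colored by $Y$ that turns back inside a tube sends only $Y\ot Y^*$ through the tube. Each Bing doubling therefore moves one step down the series of adjoint subcategories, and by work of Habiro \cite{Hab07} and of Miyazawa and Yasuhara \cite{MY06} all Brunnian links are built from iterated doubles. Unitarity is used only to exclude cancellation in one sum, and a weaker positivity condition suffices. If Brunnian links are replaced by the corresponding local moves, no such condition is needed (Theorem~\ref{thm:moves}). A different topological characterization of the pointed case, by the action of the Torelli group, can be found in \cite{CNW26}.

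The same series answers a second question: Which modular categories give invariants of link concordance, or of homology cobordism? Some examples are classical. By Stallings' theorem \cite{Sta65}, the number of homomorphisms from the fundamental group to a finite nilpotent group is such an invariant. Kirby and Melvin \cite{KM91} expressed the $SU(2)$ invariant at level two through Rokhlin invariants; see \cite{GPP21} for further homology cobordism invariants extracted from quantum invariants. For invariants of finite type the corresponding question was studied by Ng \cite{Ng98} and by Habegger and Masbaum \cite{HM00}. We know of no earlier classification for modular categories. We prove that both kinds of invariance hold exactly for the nilpotent ones, and we determine which rings of coefficients are allowed (Theorems~\ref{thm:cobordism} and~\ref{thm:concordance}). One direction is an induction in the manner of Stallings. For the other we exhibit slice links whose invariant is a sum of squares, so that unitarity plays no role.

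The paper is organized as follows. Section~\ref{sec:prelim} fixes conventions and collects what we need about adjoint subcategories. In Section~\ref{sec:milnor} we compute the invariant of the Milnor links for suitable colors. Section~\ref{sec:brunnian} treats local moves and general Brunnian links, and Section~\ref{sec:cobordism} treats homology cobordism and concordance. In Section~\ref{sec:doubles} we return to twisted gauge theories and find the exact range in which a cocycle can change the answer.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\C$ is a modular fusion category over $\CC$; see \cite{BK01,Tur94} for background. Let $I$ be the set of isomorphism classes of simple objects, and let $N_{XY}^Z$ be the multiplicity of $Z$ in $X\ot Y$. The dimension $d_X$ of $X\in I$ is a nonzero real number, and $|d_X|\leq\FP(X)$ \cite{ENO05}. We put $\Delta=\dim\C=\sum_{X\in I}d_X^2$. The category is \emph{pseudo-unitary} if $\Delta=\FP(\C)$, which holds for every unitary category.

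Manifolds are smooth and oriented. Links are ordered and oriented, and links in $S^3$ carry the zero framing unless another is specified. We write $\langle L\rangle$ for the invariant of a colored framed link, normalized so that the unknot colored by $X$ has value $d_X$. By multilinearity, colors may be taken in $K=K_0(\C)\ot\CC$. The Hopf link defines a nondegenerate bilinear form $S$ on $K$.

A meridian colored by $x\in K$ acts on a strand colored by $Y\in I$ as the scalar $S(x,Y)/d_Y$. Hence for each $Y\in I$ there is $e_Y\in K$ such that a circle colored by $e_Y$, placed around any bundle of strands, projects their tensor product onto its $Y$-isotypic component. For $Y=\one$ this is the Kirby color \cite[\S3.1]{BK01},
\[
 \Omega:=e_{\one}=\Delta\inv\sum_{X\in I}d_XX .
\]
The unknot colored by $\Omega$ has value $1$. Since $\one$ occurs once in $Y\ot Y^*$, we get the usual \emph{cutting rule}: if a circle colored by $\Omega$ surrounds a band whose two edges are oppositely oriented and colored by $Y\in I$, then we may erase the circle and cut the band, at the cost of a factor $d_Y\inv$.

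Let the closed connected $3$-manifold $M$ be obtained by surgery on a framed link $\Lambda$ with $|\Lambda|$ components and linking matrix of signature $\sigma(\Lambda)$. Let $L\subset M$ be a colored framed link, drawn in the complement of $\Lambda$. The Reshetikhin--Turaev invariant is
\begin{equation}\label{eq:RT}
 \tau(M,L)=\Delta^{(|\Lambda|-1)/2}\,\xi^{-\sigma(\Lambda)}\,\langle\Lambda(\Omega)\cup L\rangle .
\end{equation}
Here $\Lambda(\Omega)$ has all components colored by $\Omega$, and $\xi=\Delta^{-1/2}\sum_Xd_X^2\theta_X$, where $\theta$ is the twist. We write $\tau(M)$ if $L$ is empty.

For a fusion subcategory $\D\subset\C$, the \emph{adjoint subcategory} $\D_\ad$ is generated by the objects $Y\ot Y^*$ with $Y\in\D$ simple. Put $\D^{(0)}=\D$ and $\D^{(k+1)}=(\D^{(k)})_\ad$. Following \cite{GN08}, $\D$ is \emph{nilpotent} if $\D^{(c)}=\Vect$ for some $c$, and the least such $c$ is its \emph{class}. It is shown there that $\D$ is faithfully graded by a finite group $U(\D)$, with trivial component $\D_\ad$. This group is abelian because $\D$ is braided.

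The components $\D_g$ all have the same dimension. Indeed, the elements $\rho_g=\sum_{X\in I\cap\D_g}d_XX$ satisfy $X\rho_h=d_X\rho_{gh}$ for simple $X\in\D_g$, and one takes dimensions on both sides. The same argument applies to $\FP$. So if $\C$ is nilpotent of class $c$, then
\begin{equation}\label{eq:dim}
 \Delta=\prod_{k=0}^{c-1}|U(\C^{(k)})|=\FP(\C).
\end{equation}

A \emph{chain of length $k$} will be a sequence $Y_0,\dots,Y_k$ in $I$ such that $Y_i$ is a summand of $Y_{i-1}\ot Y_{i-1}^*$ for $1\leq i\leq k$.

\begin{Lem}\label{lem:adjoint}
The following hold.
\begin{enumerate}
\item If $\D$ is generated by simple objects $X_1,\dots,X_m$, then $\D_\ad$ is generated by the objects $X_i\ot X_i^*$.
\item $\C^{(k)}\neq\Vect$ if and only if there is a chain of length $k$ with $Y_k\neq\one$.
\item If $\C$ is not nilpotent, there is a simple $Y\neq\one$ such that
\[
 \Hom\bigl(\one,Y^{\ot(r+1)}\ot(Y^*)^{\ot r}\bigr)\neq0\qquad\text{for all }r\geq|I|.
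\]
\end{enumerate}
\end{Lem}
\begin{proof}
A simple $Z\in\D$ is a summand of a tensor product of the $X_i$ and their duals. The tensor product is commutative, so $Z\ot Z^*$ is a summand of a tensor product of the $X_i\ot X_i^*$. This proves (1). By induction, $\C^{(k)}$ is generated by the last terms of the chains of length $k$, which gives (2).

For (3), let $\D$ be a minimal non-nilpotent fusion subcategory. Then $\D_\ad$ is not nilpotent, so $\D_\ad=\D$. Write $\D_Y$ for the subcategory generated by a simple $Y\in\D$. By (1), $\D^{(k)}$ is generated by the subcategories $\D_Y^{(k)}$. Hence some $\D_Y$ is not nilpotent, and then $\D_Y=\D$ and $Y\neq\one$. By (1) again, $\D=\D_\ad$ is generated by the self-dual object $V=Y\ot Y^*$. Since $V$ contains $\one$, the set of simple summands of $V^{\ot r}$ increases strictly with $r$ until it contains all simples of $\D$. In particular it contains $Y^*$ for $r\geq|I|$.
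\end{proof}

In one place we will need the following positivity condition.
\begin{itemize}
\item[(P)] There is a field automorphism $\gamma$ of $\CC$ with $\gamma(d_Z)>0$ for all simple $Z\in\C_\ad$.
\end{itemize}

\begin{Lem}\label{lem:positive}
Every Galois conjugate of a pseudo-unitary modular category satisfies {\rm(P)}. In particular, unitary and nilpotent modular categories do.
\end{Lem}
\begin{proof}
We may assume that $\C$ is pseudo-unitary, so that $|d_X|=\FP(X)$ for all $X\in I$. If $V$ is a tensor product of objects $Y\ot Y^*$ with $Y$ simple, then $d_V=\FP(V)$. This forces $d_Z=\FP(Z)$ for every simple summand $Z$ of $V$. Nilpotent categories are pseudo-unitary by \eqref{eq:dim}.
\end{proof}

\section{The invariant of the Milnor links}\label{sec:milnor}

A \emph{pattern} is a framed link in the standard solid torus. It can be inserted along any framed knot. We say that a colored pattern \emph{represents} $x\in K$ if inserting it along a component of a colored link always has the same effect on the invariant as coloring that component by $x$.

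Take two parallel, oppositely oriented copies of the core and join them by a short flat band. The resulting circle, together with a small circle surrounding the band, is the \emph{Bing pair}. Up to isotopy, each of its two components runs halfway around the solid torus, and they are hooked to each other in two places. For a pattern $P$, let $B(P)$ be the Bing pair with $P$ inserted along the first component.

\begin{Def}
Let $P_0$ be the core and $P_k=B(P_{k-1})$. The \emph{Milnor link} $\Mil_{k+2}$ consists of $P_k$, in the standard solid torus in $S^3$, together with a meridian of that solid torus.
\end{Def}

Thus $\Mil_2$ is the Hopf link and $\Mil_3$ is the Borromean rings. Each $\Mil_n$ is a Brunnian link with $n$ components \cite{Mil54}. Define a linear map
\[
 \Phi\colon K\to K,\qquad\Phi(Y)=d_Y\inv\,Y\ot Y^*\quad(Y\in I).
\]
The next lemma is a familiar use of the cutting rule, known from the computation of the invariant of the $3$-torus.

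\begin{Lem}\label{lem:bing}
If $P$ represents $x$, then $B(P)$, with its new component colored by $\Omega$, represents $\Phi(x)$.
\end{Lem}
\begin{proof}
By linearity we may replace $P$ by the core colored by a simple $Y$. Cutting the band gives the factor $d_Y\inv$ and leaves two oppositely oriented parallel copies of the core.
\end{proof}

\begin{Prop}\label{prop:milnor}
If $\C$ satisfies {\rm(P)} and $\C^{(k)}\neq\Vect$, then $\C$ detects $\Mil_{k+2}$.
\end{Prop}
\begin{proof}
Color the innermost component of $P_k$ by $Y\in I$, its other components by $\Omega$, and the meridian by $X\in I$. By Lemma~\ref{lem:bing} the invariant is $S(X,\Phi^k(Y))$. The unlink with these colors has invariant $d_Xd_Y=S(X,d_Y\one)$. So if $\Mil_{k+2}$ is not detected, nondegeneracy of $S$ gives
\begin{equation}\label{eq:absorbed}
 \Phi^k(Y)=d_Y\one\qquad\text{for all }Y\in I.
\end{equation}
For $k=0$ this says that $\C=\Vect$. For $k\geq1$ we have
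\[
 d_Y\Phi^k(Y)=\sum_{Y=Y_0,Y_1,\dots,Y_k}
 \frac{\prod_{i=1}^{k}N_{Y_{i-1}Y_{i-1}^*}^{Y_i}}{\prod_{i=1}^{k-1}d_{Y_i}}\;Y_k ,
\]
where the sum is over all chains starting at $Y$. The objects $Y_1,\dots,Y_{k-1}$ lie in $\C_\ad$, so $\gamma$ sends each coefficient to a positive number, and no terms cancel. Thus \eqref{eq:absorbed} implies that every chain of length $k$ ends in $\one$. By Lemma~\ref{lem:adjoint}(2), $\C^{(k)}=\Vect$.
\end{proof}

\section{Brunnian links and the nilpotency class}\label{sec:brunnian}

We recall Habiro's $C_k$-moves \cite{Hab00}, in the form given by Taniyama and Yasuhara \cite{TY02}. The \emph{clasp} in the cylinder $D^2\times[0,1]$ consists of two arcs hooked to each other, one with both ends at the bottom and one with both ends at the top. Let $A_0$ be the axis of the cylinder. Let $A_k$ be obtained from the clasp by replacing a tubular neighborhood of one of its arcs by a cylinder containing $A_{k-1}$. The cylinders may be twisted; this will make no difference.

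A \emph{linear $C_{k+1}$-move} passes one strand of a link through a cylinder that meets the link in $A_k$. In other words, it is a crossing change between the strand and the cylinder. Two links are \emph{$C_{k+1}$-equivalent} if they are related by such moves and isotopies. The usual definition allows both arcs of a clasp to be doubled, but it generates the same equivalence relation \cite[Lemmas 2.1 and 2.2]{TY02}. We will use two known results, valid for $n\geq2$.
\begin{itemize}
\item[(B1)] Every Brunnian link with $n$ components is $C_{n-1}$-equivalent to the unlink \cite{Hab07}, \cite[Proposition 1.1]{MY06}.
\item[(B2)] Two Brunnian links with $n$ components are $C_n$-equivalent if and only if they are link-homotopic \cite[Theorem 1.2]{MY06}.
\end{itemize}

Once its arcs are oriented, framed and colored, $A_k$ defines a morphism of $\C$, from the tensor product of the colors at the bottom to that at the top.

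\begin{Lem}\label{lem:tube}
This morphism factors through an object of $\C^{(k)}$.
\end{Lem}
\begin{proof}
There is nothing to prove for $k=0$. Let $k\geq1$. By induction and semisimplicity, the morphism defined by $A_{k-1}$ is a finite sum $\sum_\nu g_\nu h_\nu$, where the target of $h_\nu$ and the source of $g_\nu$ is a simple object $Y_\nu\in\C^{(k-1)}$. In the $\nu$-th term, the cylinder containing $A_{k-1}$ is thus replaced by a single strand colored by $Y_\nu$, with the coupons $h_\nu$ and $g_\nu$ at its ends.

This strand is one of the arcs of the clasp, so both coupons can be moved close to the same end of $D^2\times[0,1]$. A horizontal disk between the coupons and the hook then meets only two strands, which carry $Y_\nu$ and $Y_\nu^*$. Hence the morphism defined by $A_k$ factors through $\bigoplus_\nu Y_\nu\ot Y_\nu^*\in\C^{(k)}$.
\end{proof}

\begin{Thm}\label{thm:moves}
Let $\C$ be any modular category and $c\geq0$. Then $\C$ is nilpotent of class at most $c$ if and only if $C_{c+1}$-equivalent colored links always have the same invariant.
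\end{Thm}
\begin{proof}
Suppose $\C^{(c)}=\Vect$. The case $c=0$ is trivial, so let $c\geq1$. Draw two links related by a linear $C_{c+1}$-move so that the diagrams differ only in whether the strand passes over or under the cylinder. By Lemma~\ref{lem:tube}, the morphism in the cylinder factors through a direct sum of copies of $\one$. By naturality of the braiding we may let the strand cross at this object, where overcrossing and undercrossing agree. So the diagrams have the same invariant in the blackboard framing. Each arc of $A_c$ has both ends on the same end of the cylinder, so its crossings with the moving strand have total sign zero in both diagrams. The blackboard framings therefore agree, and the invariants in the zero framing agree as well.

Now suppose $\C^{(c)}\neq\Vect$. Choose a chain $Y_0,\dots,Y_c$ with $Y_c\neq\one$. We add components to the pattern $P_c$ that single out this chain. Let $Q_0$ be the core colored by $Y_0$. Let $Q_i$ consist of $B(Q_{i-1})$, with its new component colored by $\Omega$, and a meridian of the solid torus that surrounds $B(Q_{i-1})$ and is colored by $e_{Y_i}$. By Lemma~\ref{lem:bing}, $Q_c$ represents $\lambda Y_c$, where
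\[
 \lambda=\prod_{i=1}^{c}d_{Y_{i-1}}\inv N_{Y_{i-1}Y_{i-1}^*}^{Y_i}\neq0 .
\]

The solid torus can be cut into two cylinders, the first of which meets $Q_i$ exactly in $A_i$. This is clear for $i=0$. For the inductive step, cut the Bing pair into two clasps. This cuts the neighborhood of its first component into two cylinders, which we match with the two cylinders found for $Q_{i-1}$. Place the new meridian in the second cylinder.

Let $L$ consist of $Q_c\subset S^3$ and one more meridian, colored by $\Omega$. Passing this meridian through the first cylinder is a linear $C_{c+1}$-move, and it produces the split union $L'$ of $Q_c$ and an unknot. We have $\langle L\rangle=0$ and $\langle L'\rangle=\lambda d_{Y_c}\neq0$. By multilinearity, the invariants of $L$ and $L'$ also differ for some coloring by simple objects.
\end{proof}

We can now answer the question from \cite{NPQ26}.

\begin{Thm}\label{thm:brunnian}
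Let $\C$ be a unitary modular category, or more generally one that satisfies {\rm(P)}. For $n\geq2$ the following are equivalent:
\begin{enumerate}
\item $\C$ detects the Milnor link $\Mil_n$.
\item $\C$ detects some Brunnian link with $n$ components.
\item $\C^{(n-2)}\neq\Vect$.
\end{enumerate}
Thus $\C$ detects Brunnian links with up to $c+1$ components, and none with more, if and only if it is nilpotent of class $c$. If $\C$ is not nilpotent, it detects every Milnor link.
\end{Thm}
\begin{proof}
Clearly (1) implies (2). If $\C^{(n-2)}=\Vect$, then (B1) and Theorem~\ref{thm:moves} show that no Brunnian link with $n$ components is detected. So (2) implies (3). Finally, (3) implies (1) by Proposition~\ref{prop:milnor}.
\end{proof}

The following was proved for untwisted gauge theories in \cite{NPQ26}.

\begin{Cor}
Let $\C$ be nilpotent of class $c\geq1$. The colored invariants of a Brunnian link with $c+1$ components are determined by its Milnor invariants of length $c+1$ with distinct indices.
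\end{Cor}
\begin{proof}
These Milnor invariants determine the link homotopy class of a Brunnian link \cite{Mil54}. Now apply (B2) and Theorem~\ref{thm:moves}.
\end{proof}

\begin{Rem}
By Lemma~\ref{lem:positive}, Theorem~\ref{thm:brunnian} applies to every nilpotent modular category. We do not know whether a category that fails (P) must detect all Milnor links. The links in the proof of Theorem~\ref{thm:moves} avoid the cancellation problem, but they are not Brunnian.
\end{Rem}

\section{Homology cobordism and concordance}\label{sec:cobordism}

In this section $\C$ is an arbitrary modular category and $R$ is a subring of $\QQ$. An \emph{$R$-homology cobordism} between closed connected $3$-manifolds $M_0$ and $M_1$ is a compact cobordism $W$ with $H_*(W,M_i;R)=0$ for $i=0,1$. Pairs $(M_0,L_0)$ and $(M_1,L_1)$, where the $L_i$ are colored framed links, are \emph{$R$-homology concordant} if some such $W$ contains disjoint framed annuli joining the components of $L_0$ to those of $L_1$, respecting orientations, framings and colors. Concordant links in $S^3$ are an example, for any $R$.

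We begin with cobordisms that have no $3$-handles, which are called ribbon cobordisms in \cite{DLVW22}.

\begin{Lem}\label{lem:ribbon}
Let $\C$ be nilpotent. Let $(M',L')$ be obtained from $(M,L)$ by attaching $m$ four-dimensional $1$-handles and then $m$ $2$-handles, away from $L$. Let $A$ be the matrix of algebraic intersection numbers between the belt spheres of the $1$-handles and the attaching circles of the $2$-handles. If $\det A$ is nonzero and prime to $\Delta$, then $\tau(M',L')=\tau(M,L)$.
\end{Lem}
\begin{proof}
Present $(M,L)$ by $\Lambda\cup L\subset S^3$. A presentation of $(M',L')$ is obtained by adding zero-framed circles $u_1,\dots,u_m$, which bound disjoint disks missing $\Lambda\cup L$, and framed knots $\kappa_1,\dots,\kappa_m$ with $\lk(u_i,\kappa_j)=A_{ij}$; see \cite[Chapter 5]{GS99}. If $Q$ is the linking matrix of $\Lambda$, the new linking matrix has the form
\[
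 \begin{pmatrix}Q&0&F\\0&0&A\\F^t&A^t&F'\end{pmatrix}.
\]
As $A$ is invertible over $\QQ$, this is rationally congruent to the sum of $Q$ and a hyperbolic form. So the signature is unchanged.

Expand the colors of the $\kappa_j$ in \eqref{eq:RT}. This gives a factor $\Delta^{-m}$, which cancels the factor $\Delta^m$ due to the $2m$ new components. Hence
\begin{multline*}
 \tau(M',L')=\Delta^{(|\Lambda|-1)/2}\xi^{-\sigma(\Lambda)}\\
 \cdot\sum_{Y_1,\dots,Y_m\in I}d_{Y_1}\cdots d_{Y_m}
 \bigl\langle\Lambda(\Omega)\cup L\cup u(\Omega)\cup\kappa(Y_1,\dots,Y_m)\bigr\rangle .
\end{multline*}
The term in which all $Y_j=\one$ contributes $\tau(M,L)$.

Consider any nonzero term. We show by induction on $k$ that all $Y_j$ lie in $\C^{(k)}$, the case $k=0$ being trivial. Suppose they do, and let $y_j$ be the degree of $Y_j$ in $U(\C^{(k)})$, written additively. The circle $u_i$ is colored by $\Omega$, so the tensor product of the strands passing through its disk must contain $\one$. These strands all belong to the $\kappa_j$, and their tensor product is homogeneous of degree $\sum_jA_{ij}y_j$. Thus $\sum_jA_{ij}y_j=0$ for all $i$. By \eqref{eq:dim}, $\det A$ is prime to $|U(\C^{(k)})|$. So all $y_j$ vanish, which means that $Y_j\in\C^{(k+1)}$. Since $\C$ is nilpotent, we conclude that all $Y_j=\one$.
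\end{proof}

\begin{Prop}\label{prop:invariance}
Let $\C$ be nilpotent, and suppose that no prime divisor of $\Delta$ is invertible in $R$. Then $R$-homology concordant pairs have the same invariant $\tau$.
\end{Prop}
\begin{proof}
We split the cobordism into two ribbon cobordisms by a standard handle argument. Let $E$ be the exterior of the annuli in $W$, and let $E_i$ be the exterior of $L_i$ in $M_i$. Then $E$ is a cobordism relative to the boundary, and $H_*(E,E_i;R)=0$ by the Mayer--Vietoris sequence. Since $E$, $E_0$ and $E_1$ are connected, $E$ has a handle decomposition relative to $E_0$ with handles of index $1$, $2$ and $3$ only. Its integral chain complex
\[
 0\to\mathsf C_3\xrightarrow{\partial_3}\mathsf C_2\xrightarrow{\partial_2}\mathsf C_1\to0
\]
becomes exact after tensoring with $R$. Write $\mathsf C_2=\mathsf C_2'\oplus\ker\partial_2$. After handle slides, the $2$-handles form a basis of $\mathsf C_2'$ together with a basis of $\ker\partial_2$. The maps $\mathsf C_2'\to\mathsf C_1$ and $\mathsf C_3\to\ker\partial_2$ are then given by square integer matrices whose determinants are units of $R$. In particular the determinants are nonzero and prime to $\Delta$.

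Let $(M',L')$ be the level reached after attaching the $1$-handles and the $2$-handles of $\mathsf C_2'$. By Lemma~\ref{lem:ribbon}, $\tau(M',L')=\tau(M_0,L_0)$. Turning the remaining handles upside down, we obtain $(M',L')$ from $(M_1,L_1)$ by attaching $1$-handles and $2$-handles, whose intersection matrix is, up to sign, the transpose of that of $\mathsf C_3\to\ker\partial_2$. So $\tau(M',L')=\tau(M_1,L_1)$ as well.
\end{proof}

For the converse we need test manifolds. Let $a,b\geq0$ be integers with $a\neq b$, and put $s=a+b$. Start with a two-component unlink $u\cup u'$. Take $s$ parallel meridians of $u$, oriented so that $a$ of them link $u$ positively and $b$ negatively, and take the same family of meridians of $u'$. Join these $2s$ meridians into a single knot $\kappa$ by $2s-1$ bands compatible with the orientations. Surround the bands by small circles $v_1,\dots,v_{2s-1}$, one for each band.

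\begin{Def}
$M_{a,b}$ is the result of zero-framed surgery on
\[
 \Lambda_{a,b}=u\cup u'\cup\kappa\cup v_1\cup\dots\cup v_{2s-1}.
\]
\end{Def}

The purpose of the second circle $u'$ is to make all exponents in the next formula even.

\begin{Lem}\label{lem:test}
If $a-b$ is invertible in $R$, then $M_{a,b}$ is $R$-homology cobordant to $M^0=\#^{2s}(S^1\times S^2)$. For all $a\neq b$,
\begin{equation}\label{eq:test}
 \frac{\tau(M_{a,b})}{\tau(M^0)}
 =\sum_{Y\in I}\left(\frac{\dim\Hom\bigl(\one,Y^{\ot a}\ot(Y^*)^{\ot b}\bigr)}{d_Y^{\,s-1}}\right)^{2}.
\end{equation}
\end{Lem}
\begin{proof}
The circles $u,u',v_1,\dots,v_{2s-1}$ form an unlink, and surgery on all of them except $u$ gives $M^0$. Regard $u$ as a $1$-handle and $\kappa$ as a $2$-handle attached to $M^0\times[0,1]$. This is a cobordism $W$ from $M^0$ to $M_{a,b}$ whose relative chain complex is multiplication by $\lk(u,\kappa)=a-b$ on $\ZZ$. If this number is invertible in $R$, then $H_*(W,M^0;R)=0$, and $H_*(W,M_{a,b};R)=0$ follows by duality.

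Color $\kappa$ by $Y\in I$ and all other components by $\Omega$. The circles $v_i$ cut the bands and contribute $d_Y^{1-2s}$. What remains is the split union of two Hopf links, each colored by $\Omega$ and $V=Y^{\ot a}\ot(Y^*)^{\ot b}$. Each has invariant $n_Y=\dim\Hom(\one,V)$. Hence
\[
 \langle\Lambda_{a,b}(\Omega)\rangle=\Delta\inv\sum_{Y\in I}d_Y^{2-2s}n_Y^2 .
\]
The link $\Lambda_{a,b}$ has $2s+2$ components. Its only nonzero linking numbers are $\lk(u,\kappa)=\lk(u',\kappa)$, so its signature is zero. Formula \eqref{eq:test} now follows from \eqref{eq:RT}, since $\tau(M^0)=\Delta^{(2s-1)/2}$.
\end{proof}

Every term on the right of \eqref{eq:test} is the square of a real number, and the term for $Y=\one$ equals $1$.

\begin{Thm}\label{thm:cobordism}
For a modular category $\C$ and a subring $R\subset\QQ$ the following are equivalent:
\begin{enumerate}
\item $\C$ is nilpotent, and no prime divisor of the integer $\dim\C$ is invertible in $R$.
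\item $\tau(M,L)$ is invariant under $R$-homology concordance.
\item $\tau(M)$ is invariant under $R$-homology cobordism.
\end{enumerate}
\end{Thm}
\begin{proof}
Proposition~\ref{prop:invariance} shows that (1) implies (2), and (3) is a special case of (2). Assume (3). By Lemma~\ref{lem:test},
\begin{equation}\label{eq:vanish}
 \Hom\bigl(\one,Y^{\ot a}\ot(Y^*)^{\ot b}\bigr)=0
\end{equation}
whenever $Y\neq\one$ is simple and $a-b$ is invertible in $R$. Taking $a=r+1$ and $b=r$, we see from Lemma~\ref{lem:adjoint}(3) that $\C$ is nilpotent.

Let $p$ be a prime divisor of $\Delta$. By \cite{DGNO07}, a nilpotent braided fusion category is a Deligne product of braided fusion categories whose Frobenius--Perron dimensions are powers of distinct primes. The factor belonging to $p$ is nontrivial and nilpotent. The last nontrivial term of its adjoint series is pointed, and its dimension is a power of $p$. So $\C$ contains an invertible object $Y$ of order $p$. This object violates \eqref{eq:vanish} for $a=p$ and $b=0$. Hence $p$ is not invertible in $R$.
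\end{proof}

In particular, $\Vect$ is the only modular category that gives an invariant of rational homology cobordism. To pass to links in $S^3$, we choose the bands more carefully.

\begin{Lem}\label{lem:slice}
For a suitable choice of bands, $M_{r+1,r}$ is the zero-framed surgery on a smoothly slice link $\mathcal L_r\subset S^3$ with $4r+2$ components.
\end{Lem}
\begin{proof}
Put the $2r+1$ meridians of $u$ on the boundary of a tubular neighborhood of $u$, with alternating orientations. Join consecutive ones by short bands lying in this torus. The result is a simple closed curve on the torus that is homologous to a meridian, and hence isotopic to one. Do the same for $u'$. Join the two curves by a last band that crosses a sphere separating the two tori once. When $u'$ and the $v_i$ are ignored, this last band merely forms a connected sum with an unknot. So $u\cup\kappa$ is a Hopf link.

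The unlink $u\cup u'\cup v_1\cup\dots\cup v_{4r+1}$ bounds disjoint standard disks in $B^4$. Remove a neighborhood of the disk bounded by $u$, which amounts to attaching a $1$-handle, and attach a $2$-handle along $\kappa$. The two handles cancel, so we again have $B^4$. In its boundary, $u'$ and the $v_i$ form a link $\mathcal L_r$, and their disks show that it is slice. The framings used to define $M_{r+1,r}$ extend over these disks, so they are the zero framings of $\mathcal L_r$.
\end{proof}

\begin{Thm}\label{thm:concordance}
For a modular category $\C$ the following are equivalent:
\begin{enumerate}
\item $\C$ is nilpotent.
\item Concordant colored links in $S^3$ have the same invariant.
\item $\C$ detects no smoothly slice link.
\item $\C$ does not detect $\mathcal L_r$ for $r=|I|$.
\end{enumerate}
\end{Thm}
\begin{proof}
By Proposition~\ref{prop:invariance} with $R=\ZZ$, (1) implies (2). Clearly (2) implies (3), and (3) implies (4). By \eqref{eq:RT}, \eqref{eq:test} and Lemma~\ref{lem:slice},
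\[
 \langle\mathcal L_r(\Omega)\rangle
 =\sum_{Y\in I}d_Y^{-4r}\Bigl(\dim\Hom\bigl(\one,Y^{\ot(r+1)}\ot(Y^*)^{\ot r}\bigr)\Bigr)^2 .
\]
If (4) holds, this equals the value $1$ of the unlink colored by $\Omega$. Lemma~\ref{lem:adjoint}(3) then shows that $\C$ is nilpotent.
\end{proof}

\begin{Rem}
Smoothness matters in Theorem~\ref{thm:cobordism}. The category of $SU(2)$ at level two is nilpotent of class two. Its invariant sees the Rokhlin invariant of a homology sphere \cite{KM91}, which is not preserved by topological homology cobordism. Note also that our test links have many components, and our test manifolds have positive first Betti number. We make no claim about categories whose invariants are only assumed to be preserved for knots, or for homology spheres.
\end{Rem}

\section{Twisted doubles of nilpotent groups}\label{sec:doubles}

Let $G$ be a finite group and $\omega$ a three-cocycle on $G$ with values in $\CC^\times$. The twisted gauge theory is given by the unitary modular category $\CTR(\Vect_G^\omega)$. Its objects are $G$-graded, and the support of a simple object is a conjugacy class. The objects supported at the identity form the subcategory $\Rep(G)$.

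Write $G=G_1\supset G_2\supset\cdots$ for the lower central series and $1=Z_0\subset Z_1\subset\cdots$ for the upper central series. Then $\Rep(G)^{(k)}=\Rep(G/Z_k)$ \cite{GN08}. To apply Theorem~\ref{thm:brunnian} we need the following elementary estimates.

\begin{Lem}\label{lem:doubles}
The category $\C=\CTR(\Vect_G^\omega)$ is nilpotent if and only if $G$ is. If $G$ has class $c$, then the class of $\C$ lies between $c$ and $2c$. It equals $c$ if $\omega=1$.
\end{Lem}
\begin{proof}
Since $\Rep(G/Z_k)\subset\C^{(k)}$, the equality $\C^{(k)}=\Vect$ forces $Z_k=G$. Now let $G$ have class $c$. If a simple $Y$ is supported in $G_{k+1}$, then $Y\ot Y^*$ is supported on products $x(gxg\inv)\inv$ with $x\in G_{k+1}$, hence in $G_{k+2}$. So $\C^{(c)}\subset\Rep(G)$, and $\C^{(2c)}=\Vect$.

Let $\omega=1$, so that objects are graded vector spaces with a compatible action of $G$. Let $\E_k$ be the fusion subcategory of objects that are supported in $G_{k+1}$ and on which $Z_k$ acts trivially. An element $z\in Z_{k+1}$ centralizes $G_{k+1}$ and is central modulo $Z_k$. It therefore acts on a simple $Y\in\E_k$ as an endomorphism in $\C$, hence as a scalar, and it acts trivially on $Y\ot Y^*$. Thus $(\E_k)_\ad\subset\E_{k+1}$. Since $\E_0=\C$ and $\E_c=\Vect$, the class is at most $c$.
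\end{proof}

\begin{Thm}
Let $\C=\CTR(\Vect_G^\omega)$.
\begin{enumerate}
\item If $G$ is not nilpotent, then $\C$ detects every Milnor link, and it detects a slice link.
\item If $G$ is nilpotent of class $c\geq1$, then $\C$ detects no slice link. The largest number $n$ of components of a Brunnian link detected by $\C$ satisfies $c+1\leq n\leq2c+1$.
\item For each $c\geq1$, every $n$ in this range occurs for some $G$ of class $c$ and some $\omega$.
\end{enumerate}
\end{Thm}
\begin{proof}
Parts (1) and (2) follow from Lemma~\ref{lem:doubles} and Theorems~\ref{thm:brunnian} and~\ref{thm:concordance}.

For (3), put $m=n-1$ and choose a finite nilpotent group $H$ of class $m$. Since $m\leq2c$, the normal subgroup $A=H_{c+1}$ is abelian. Let $\widehat A$ be its character group, and put $G=\widehat A\rtimes H/A$. Dualizing an abelian normal subgroup gives a Morita equivalence between $\Vect_H$ and $\Vect_G^\omega$ for a suitable $\omega$ \cite{Nai07}. So $\CTR(\Vect_G^\omega)\simeq\CTR(\Vect_H)$, and this category has class $m$ by Lemma~\ref{lem:doubles}.

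It remains to find the class of $G$. Let $J$ be the augmentation ideal of $\ZZ[H/A]$. Then $J^cA=H_{2c+1}$ is trivial, and hence so is $J^c\widehat A$. As $G_{k+1}=J^k\widehat A\rtimes(H/A)_{k+1}$ and $H/A$ has class $c$, the group $G$ has class $c$.
\end{proof}

\begin{Rem}
For $\omega=1$ we have $n=c+1$, which is the theorem of \cite{NPQ26}. For an example outside gauge theory, take $SU(2)$ at a level $k\geq3$. The self-dual object $Y$ of spin one is a summand of $Y\ot Y$. So this category detects every Milnor link, as well as the six-component slice link $\mathcal L_1$.
\end{Rem}

\end{document}
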